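\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pivot}{\textsc{Pivot}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\obj}{obj}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\near}{near}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\bad}{bad}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Tr}{Tr}

\title{Breaking 4/3-Factor Approximation for Correlation Clustering\\
in Polylogarithmic Rounds and Nearly Linear Work}
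\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider parallel algorithms for minimizing disagreements in correlation clustering. Cao, Huang, and Su obtained a $(2.4+\eps)$-approximation in polylogarithmic depth and $\tilde O(m^{1.5})$ work, where $m$ is the number of positive edges. Both parallel and sequential ratios have improved since then. The best ratio known in polynomial time is now $4/3-10^{-63}$, by a sequential algorithm of Azizeddin and Kipouridis.

We give a $(4/3-10^{-19})$-approximation with polylogarithmic depth and $\tilde O(m)$ work. We also give a $(4/3+\eps)$-approximation in a constant number of rounds of the sublinear-memory MPC model or the LOCAL model. In the LOCAL model this is optimal: every ratio below $4/3$ requires $\Omega(\log n)$ rounds.

The algorithms rest on a reduction from general graphs to graphs of bounded degree that loses only $\eps$ in the ratio. On such graphs we solve a semidefinite relaxation and round it in two ways. One rounding turns a pivoting inequality of Azizeddin and Kipouridis into a constant-round local search. The other handles the nearly half-integral solutions on which that inequality is tight.
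\end{abstract}

\section{Introduction}

An instance of correlation clustering \cite{BBC04} is a complete graph on $n$ vertices whose pairs are divided into positive edges $E^+$ and negative edges $E^-$. A partition of the vertices pays one for each positive edge between two clusters and one for each negative edge inside a cluster. We seek a partition of minimum cost. The input is the graph $G=(V,E^+)$, and $m=|E^+|$.

The problem is APX-hard \cite{CGW05}. The \pivot{} algorithm gives a $3$-approximation \cite{ACN08}, and the metric LP can be rounded within $2.06$ \cite{CMSY15}. Stronger relaxations gave $1.994+\eps$ \cite{CLN22} and $1.73+\eps$ \cite{CLLN23}. The \emph{cluster LP} then gave $1.485+\eps$ \cite{CCL24} and $1.3865+\eps$ \cite{GS26}. Very recently, Azizeddin and Kipouridis \cite{AK26} showed that the integrality gap of the cluster LP is exactly $4/3$. By adding a semidefinite program (SDP), they reached $4/3-10^{-63}$ in polynomial time.

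In the parallel setting, Cao, Huang, and Su \cite{CHS24} were the first to go below $3$. Their algorithm has ratio $2.4+\eps$, polylogarithmic depth, and $\tilde O(m^{1.5})$ work. Later, local search gave $1.876$ in a constant number of rounds of the Massively Parallel Computation (MPC) model \cite{CLP24}. The cluster LP can also be solved in constantly many MPC rounds \cite{CCL25}. Table~\ref{tab} lists these results.

\begin{table}[h]\centering\small
\begin{tabular}{|l|l|l|l|}\hline
Reference & Approx.\ ratio & MPC rounds & Total memory\\\hline
\cite{BCMT22} & $3+\eps$ & $O(1)$ & $O(m)$\\
\cite{CHS24} & $2.4+\eps$ & $\mathrm{polylog}\,n$ & $\tilde O(m^{1.5})$\\
\cite{CLP24} & $1.876$ & $O(1)$ & $\tilde O(m)$\\
\cite{CCL25} & $1.485+\eps$ & $O(1)$ to solve the LP & $\tilde O(m)$\\\hline
\cite{GS26} & $1.3865+\eps$ & sequential & --\\
\cite{AK26} & $4/3-10^{-63}$ & sequential & --\\\hline
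\textbf{This paper} & $4/3+\eps$ & $O(1)$ & $\tilde O(m)$\\
\textbf{This paper} & $4/3-10^{-19}$ & $\mathrm{polylog}\,n$ & $\tilde O(m)$\\\hline
\end{tabular}
\caption{Algorithms for correlation clustering, for fixed $\eps>0$.}\label{tab}
\end{table}

Our main result is a parallel algorithm with nearly linear work whose ratio is smaller than that of every earlier algorithm, parallel or sequential. Approximation ratios hold in expectation throughout.

\begin{theorem}\label{thm:main}
There is a randomized parallel algorithm for correlation clustering with approximation ratio $4/3-10^{-19}$, polylogarithmic depth, and $\tilde O(m)$ work.
\end{theorem}

\begin{corollary}\label{cor:mpc}
The ratio $4/3-10^{-19}$ can be achieved in $\tilde O(m)$ sequential time. It can also be achieved in polylogarithmically many rounds of sublinear-memory MPC with $\tilde O(m)$ total memory.
\end{corollary}

Just above $4/3$, constantly many rounds suffice. In the distributed LOCAL model, $4/3$ is the exact threshold.

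\begin{theorem}\label{thm:const}
For every fixed $\eps>0$, a $(4/3+\eps)$-approximation can be computed in $O(1)$ rounds of sublinear-memory MPC with $\tilde O(m)$ total memory. It can also be computed in $O(1)$ rounds of the LOCAL model with $O(1)$ shared random bits.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every fixed $\eps>0$, a LOCAL algorithm with ratio $4/3-\eps$ needs $\Omega(\log n)$ rounds for infinitely many $n$, even with unlimited shared randomness.
\end{theorem}

Both algorithms use an inequality from the preprint \cite{AK26}, whose proof there is computer-assisted. We state it as Theorem~\ref{thm:AK} and do not reprove it. None of our own proofs needs a computer. We have not optimized the constant $10^{-19}$. The constants hidden in our resource bounds are very large, and, in contrast to \cite{CHS24}, the dependence on $1/\eps$ is not polynomial.

\subsection{Technical Challenges}

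\paragraph{Solving the Relaxation.}
The LP solver of \cite{CCL25} cannot take us below the integrality gap $4/3$. The SDP of \cite{AK26} has a vector for each pair and constraints for each triple of vertices. Even its constraints on two-edge paths of $G$ can number $\Theta(mn)$, so we cannot afford to write them down.

\paragraph{Rounding in Parallel.}
In \cite{CHS24}, the fractional solution stays fixed during rounding, and so the rounding reduces to parallel \pivot{}. The $4/3$-rounding of \cite{AK26} instead reoptimizes the fractional solution before every pivot. Its analysis applies only when \emph{no} vertex has an improving move left. A few rounds of parallel local search will not reach such a state. Deleting the vertices that can still move does not help, because this may give their neighbors improving moves.

\subsection{Our Approach}

\paragraph{Reducing the Degree.}
We meet the first challenge by shrinking the instance.

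\begin{lemma}\label{lem:reduction}
For every $\eps>0$ there is a constant $\Delta$ with the following property. Let $\mathcal A$ be an $\alpha$-approximation for graphs of maximum degree $\Delta$, where $1\le\alpha\le2$. Then there is an $(\alpha+\eps)$-approximation for all graphs that makes $O(\log n)$ simultaneous calls to $\mathcal A$, on graphs with $O(n)$ vertices in total. Outside these calls it has polylogarithmic depth and $\tilde O(m)$ work.
\end{lemma}

We first set aside the near-cliques, as in the preclustering of \cite{CLLN23,CCL24}; our version is closest to the lossless one of \cite{CX26}. We then group the other vertices by degree, cluster a random sample of each group, and extend that clustering greedily in batches. Batched greedy extension goes back to \cite{GGR98} and is used to find single clusters in \cite{CLP24,CCL25}. A related subsampling theorem for the value of regular constraint satisfaction problems appears in \cite{BHHS11}.

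After the reduction, the cluster LP has linear size and the SDP is sparse. We solve them together by matrix multiplicative weights, following \cite{AroK16,Ste10}.

\paragraph{A Parallel $4/3$-Rounding.}
We let vertices move and remove clusters concurrently, and show that at all times a constant fraction of them can do one or the other. For the proof, we replace each vertex by twins, and hold each vertex that wants to move in place with additional twins that are nearly neutral to everyone else. No vertex of the enlarged instance has an improving move, so the inequality of \cite{AK26} applies to it.

\paragraph{Going Below $4/3$.}
The first rounding has slack unless nearly all of the LP cost comes from positive edges at distance close to $1/2$. In that case we round the SDP vectors with a random hyperplane. The relaxation, the obstacle of \emph{wide} triangles, and their closure property (Lemma~\ref{lem:closure}) are due to \cite{AK26}, where the obstacle is handled by changing signs. We instead remove the small sets that expand poorly and cluster them optimally. All remaining wide triangles can then be hit by few edges, and we run \pivot{} on the unchanged hyperplane signs.

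\subsection{Open Problems}
The optimal ratio for polynomial time remains unknown; it is at least $24/23$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$ \cite{CCL24}. We also do not know whether every ratio achievable in polynomial time is achievable in polylogarithmic depth. By Lemma~\ref{lem:reduction}, up to an additive $\eps$ it is enough to settle both questions for every constant degree bound. It would also be useful to avoid our exhaustive searches over neighborhoods of constant size.

\section{Preliminaries}\label{sec:prelim}

We assume that $G$ has no isolated vertices. Degrees $d(v)$, closed neighborhoods $N[v]$, hop counts, and connectivity refer to positive edges. Let $e(A)$ and $e(A,B)$ count the positive edges inside $A$ and between $A$ and $B$. Put $s_{uv}=1$ on $E^+$ and $s_{uv}=-1$ on $E^-$, and let $s(v,A)=\sum_{u\in A\setminus\{v\}}s_{uv}$. The cost of a clustering is $m$ minus the sum of $s_{uv}$ over pairs inside clusters. We write $\OPT(U)$ for the optimum of $G[U]$, and $\OPT=\OPT(V)$.

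Every vertex $v$ of an optimal cluster $C$ has $s(v,C)\ge0$, and therefore $|C|\le2d(v)+1$. Optimal clusters are connected. An \emph{open triangle} is a triple with exactly two positive edges.

\paragraph{Models.}
Work and depth refer to the PRAM with unit-cost arithmetic, and resource bounds hold with high probability. In sublinear-memory MPC, each machine has $O(n^\delta)$ words for an arbitrary fixed $\delta>0$. In the LOCAL model, vertices have unique identifiers and private randomness, and exchange unbounded messages along $E^+$ in synchronous rounds. Each vertex outputs the name of its cluster.

\paragraph{\pivot{}.}
\pivot{} can be run in polylogarithmic depth and nearly linear work \cite{BFS12,FN20}. Its expected cost is at most three times the value of a fractional packing of open triangles \cite{ACN08}. Hence its expected cost is at most $3|F|$ whenever $F$ is a set of pairs containing a side of every open triangle. A truncated version gives a $4$-approximation in $O(1)$ MPC or LOCAL rounds, with clusters of radius at most one \cite{BCMT22}.

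\section{A Reduction to Graphs of Bounded Degree}\label{sec:reduction}

We pass through a version of the problem with \emph{penalties} $h_v\ge0$, in which a clustering $\cC$ has cost
\[
\cost_h(\cC)=\cost(\cC)+\sum_{v\text{ not a singleton of }\cC}h_v .
\]
Let $\OPT_h$ be its optimum. Optimal clusters still satisfy $|C|\le2d(v)+1$ for $v\in C$.

Integer penalties can be simulated. Attach to each $v$ a private clique of $h_v$ new vertices, all adjacent to $v$. A clustering $\cC$ extends to one of cost $\cost_h(\cC)$: the private clique joins $v$ if $v$ is a singleton, and otherwise stays by itself. Conversely, suppose a clustering of the new graph puts $v$ with another old vertex $u$. Then for each private neighbor $a$ of $v$, one of $av$ and $au$ is a disagreement. So restricting a clustering to the old vertices gives a $\cost_h$ that is at most its cost.

\subsection{Removing Near-Cliques}

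Fix $\gamma\le10^{-3}$ and a clustering $\cP$ with $\E\cost(\cP)\le4\,\OPT$. Let $\err(v)$ be the number of disagreements of $\cP$ at $v$, and let $\err(P)=\sum_{v\in P}\err(v)$. Each $P\in\cP$ with $\err(P)\le\gamma|P|^2$ gives an \emph{atom}
\[
K=\{v\in P:\err(v)\le|P|/20\}.
\]
We have $|P\setminus K|\le20\err(P)/|P|\le|P|/50$. Thus $|N[v]\triangle K|\le|K|/10$ for all $v\in K$.

\begin{lemma}\label{lem:atoms}
In an optimal clustering, each atom $K$ lies in a single cluster. That cluster contains no other atom, and its other vertices belong to $J_K=\{v\notin K:e(v,K)\ge2|K|/5\}$.
\end{lemma}
\begin{proof}
Let $k=|K|$, and let $C$ be a cluster meeting $K$. Splitting $C\cap K$ off does not help, so
\[
\tfrac12|C\cap K||C\setminus K|\le e(C\cap K,C\setminus K)\le|C\cap K|\,k/10 .
\]
Hence $|C\setminus K|\le k/5$. Let $C_1$ maximize $a=|C_1\cap K|$. Making $K$ a cluster of its own saves at least $\sum_{v\in K}\big((k-a)/2-|N[v]\triangle K|\big)$, so $a\ge4k/5$.

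Suppose that $v\in K$ lies in a cluster $C\ne C_1$. Then $s(v,C_1)\ge4k/5-2k/10-k/5=2k/5$, whereas $s(v,C)\le k/5+k/10$. Moving $v$ would help. Therefore $K\subseteq C_1$.

For $v\in C_1\setminus K$ we have $0\le s(v,C_1)\le2e(v,K)-k+k/5$, so $v\in J_K$. Finally, if two atoms shared a cluster, each would have at most a fifth of the size of the other.
\end{proof}

Let $L$ be the set of vertices outside atoms, and let $\vol(L)=\sum_{v\in L}d(v)$. Every $v\in P$ has $d(v)\le|P|+\err(v)$. Also $|J_K|\le|P\setminus K|+5\err(P)/(2|K|)\le23\err(P)/|P|$. Summing these bounds gives
\begin{equation}\label{eq:vol}
\vol(L)=O(\cost(\cP)/\gamma),\qquad \sum_K|J_K|^2=O(\gamma\cost(\cP)).
\end{equation}

For $v\in L$, set $h_v=\max\{0,\max_Ks(v,K)\}$, which is at most the number of edges from $v$ to atoms. The clustering into atoms and singletons has cost $c_0+e(L)+\sum_{v\in L}h_v$ for some $c_0\ge0$.

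Given a clustering $\cC$ of $L$, add the atoms as clusters, and let each singleton $v$ with $h_v>0$ join an atom $K$ attaining $h_v$. Such a vertex lies in $J_K$, so the result has cost at most
\begin{equation}\label{eq:up}
c_0+\cost_h(\cC)+\sum_K|J_K|^2 .
\end{equation}
Conversely, take an optimal clustering of $V$, and make singletons of the vertices of $L$ that share a cluster with an atom. Lemma~\ref{lem:atoms} gives
\begin{equation}\label{eq:down}
c_0+\OPT_h(L)\le\OPT+\sum_K|J_K|^2 .
\end{equation}

\subsection{Clustering a Sample}

\begin{lemma}\label{lem:sample}
For every $\xi\in(0,1)$ there is a constant $\Delta$ with the following property. Let $H$ be a graph on $\nu$ vertices whose degrees and integer penalties are at most $M$. With one call to $\mathcal A$ on a graph of maximum degree $\Delta$, we can find a clustering of $H$ whose expected $\cost_h$ is at most $\alpha\,\OPT_h+O(\xi M\nu)$. The hidden constant is absolute.
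\end{lemma}
\begin{proof}
Choose $\rho\ge1$ with $(1+5\rho/\xi)e^{-\xi\rho/2}\le\xi$. Put $k=\lceil\rho^3/\xi\rceil$ and $M_0=k^4$. If $M\le2M_0$, simulate the penalties and call $\mathcal A$ directly.

Otherwise let $p=M_0/M$. Sample each vertex into $U_0$ with probability $p$, and independently into a set $R$ of \emph{centers} with probability $\rho/M$. Each vertex then lies in $U=U_0\cup R$ with some probability $q\in[p,2p]$.

\emph{Step 1: cluster the sample.} Obtain $H'$ from $H[U]$ by deleting all edges at vertices of degree more than $1+2M_0/\xi$. By Markov's inequality, at most $\xi q^2M\nu$ edges are deleted in expectation. Run $\mathcal A$ on $H'$ with simulated penalties $\lfloor qh_v\rfloor$. Then, while some vertex $v$ in a non-singleton cluster $C$ has $s(v,C)<\xi M_0$ in $H'$, make $v$ a singleton. This costs at most $\xi M_0|U|$. Call the result $\cC$.

The restriction to $U$ of an optimal solution has expected $\cost_{qh}$ at most $q^2\OPT_h$. Since $1/\xi\le M_0\le qM$, we obtain, with costs measured in $H[U]$,
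\begin{equation}\label{eq:samplecost}
q^{-2}\,\E\cost_{qh}(\cC)\le\alpha\,\OPT_h+O(\xi M\nu).
\end{equation}

We describe clusterings by labelings $f$, with a special label $\bot$ for singletons. For vertex weights $w$, define
\[
\val(w,f)=\sum_{uv:\,f(u)=f(v)\ne\bot}w_uw_vs_{uv}+\sum_{v:\,f(v)=\bot}w_vh_v .
\]
Let $A=|E(H)|+\sum_vh_v$. A labeling $f$ of all vertices gives a clustering with $\cost_h\le A-\val(\one,f)$. Given $U$ and $\cC$, the vertices of $U$ lie in $U_0$ independently with probability $p/q$. So \eqref{eq:samplecost} implies
\[
\E\val(\one_{U_0}/p,\cC)=\E\val(\one_U/q,\cC)\ge A-\alpha\,\OPT_h-O(\xi M\nu).
\]
It remains to change the weights to $\one$ while losing only $O(\xi M\nu)$.

\emph{Step 2: name the clusters by centers.} For $c\in R$, let $\Ball(c)=\{v:N[v]\cap N[c]\cap R\ne\emptyset\}$, with neighborhoods taken in $H$. Call a labeling \emph{legal} if every label other than $\bot$ is a center $c$ and is used only inside $\Ball(c)$. Each non-singleton $C\in\cC$ picks a center $c\in C\cap R$ if it has one, and the vertices of $C\cap\Ball(c)$ get label $c$. Its other vertices \emph{fail} and get label $\bot$.

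Condition on $U$ and $\cC$. The vertices of $U$ are centers independently, with a probability in $[\rho/(2M_0),\rho/M_0]$. By Step 1, $|C|\le5M_0/\xi$, and $|N[v]\cap N[c]\cap C|\ge\xi M_0$ for all $v,c\in C$. A vertex $v\in C$ can fail only if $C\cap R=\emptyset$, or if some $c\in C\cap R$ has $N[v]\cap N[c]\cap R=\emptyset$. By a union bound, this has probability at most $(1+5\rho/\xi)e^{-\xi\rho/2}\le\xi$. A failed vertex lowers the value by at most $p^{-2}$ times its degree in $H[U]$. The expected loss is thus at most $4\xi M\nu$.

\emph{Step 3: extend in batches.} Assign the vertices of $H$ independently and uniformly to batches $V_1,\dots,V_k$. Start with $w=\one_{U_0}/p$, and label the vertices outside $U$ by $\bot$. For $i=1,\dots,k$, each $v\in V_i$ computes
\[
F_{vc}(f)=\sum_{u\notin V_i:\,f(u)=c}w_us_{uv}\quad\text{for all $c$ with }v\in\Ball(c),
\qquad \phi_v(f)=\max\{h_v,\max_cF_{vc}(f)\}.
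\]
Then all $v\in V_i$ simultaneously take weight $1$ and a label attaining $\phi_v(f)$, where $h_v$ corresponds to $\bot$. The labeling stays legal.

Since $|\Ball(c)|\le(M+1)|N[c]\cap R|$, binomial moment bounds give
\begin{equation}\label{eq:balls}
\E\sum_{c\in R}|\Ball(c)|^a=O(\rho^3M^{a-1}\nu)\qquad(1\le a\le2).
\end{equation}
The initial weights are independent and have mean one. So pairs inside a batch, at the step that processes it, account for a total expected loss of at most $\E\sum_c|\Ball(c)|^2/k=O(\xi M\nu)$.

Apart from these pairs, $v\in V_i$ contributes at most $w_v\phi_v(f)$ before step $i$, and exactly $\phi_v(f)$ after it. The remaining loss in step $i$ is therefore at most
\[
Z_i=\max_{f\text{ legal}}\ \sum_{v\in V_i}\big(\one_{U_0}(v)/p-1\big)\phi_v(f).
\]
Condition on $R$, on the batches, and on $U_0\setminus V_i$. This fixes the functions $\phi_v$ and the set of legal labelings. Let $\eta_v,\eta_{vc}$ be independent uniform signs. The vector contraction inequality \cite{Mau16} says that if each $\phi_v$ is a $1$-Lipschitz function of $(F_{vc})_c$ in the Euclidean norm, as it is here, then $\E\max_f\sum_v\eta_v\phi_v(f)\le\sqrt2\,\E\max_f\sum_{v,c}\eta_{vc}F_{vc}(f)$. Symmetrizing, applying this inequality, and removing the conditioning, we get
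\begin{align*}
\E Z_i&\le\frac2p\,\E\max_f\sum_{v\in V_i\cap U_0}\eta_v\phi_v(f)
\le\frac3p\,\E\sum_{c\in R}\ \sum_{u\in\Ball(c)\setminus V_i}w_u\,\Big|\sum_{v\in\Ball(c)\cap V_i\cap U_0}\eta_{vc}s_{uv}\Big|\\
&\le\frac3p\,\E\sum_{c\in R}|\Ball(c)|\sqrt{p\,|\Ball(c)|}=O\big(\rho^3M\nu/\sqrt{M_0}\big).
\end{align*}
The last two steps use Cauchy--Schwarz and \eqref{eq:balls}. The sum over all $k$ batches is $O(\xi M\nu)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $1/\gamma$ be a power of two, and put $\zeta=\gamma^2$. Give $v\in L$ the level $\lfloor\log_{1/\zeta}d(v)\rfloor$. Group the levels into runs of $1/\zeta$ consecutive levels, with a uniformly random offset. This divides $L$ into $O(\log n)$ sets $L_j$. In $L_j$, all values $d(v)$ lie in $[\zeta^{1/\zeta}M_j,M_j]$ for some $M_j$. Let $m_\times$ count the edges between different sets $L_j$.

Split an optimal solution for $\OPT_h(L)$ along the sets $L_j$, and consider an edge $uv$ inside one of its clusters $C$, with $d(u)\le d(v)$. If $d(u)\ge\zeta d(v)$, the edge is cut with probability at most $\zeta$. Otherwise $|C|\le3d(u)\le3\zeta d(v)$, so $v$ has at most $3\zeta d(v)$ such edges. Hence
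\[
\E\Big[m_\times+\sum_j\OPT_h(L_j)\Big]\le\OPT_h(L)+4\zeta\vol(L).
\]
Apply Lemma~\ref{lem:sample} to each $G[L_j]$ with $\xi=\zeta^{1+1/\zeta}$. The additive errors sum to $O(\zeta\vol(L))$. By \eqref{eq:vol}--\eqref{eq:down}, the resulting clustering of $V$ has expected cost at most $(\alpha+O(\gamma))\OPT$. Take $\gamma$ small enough.

With high probability, every closed neighborhood in $G[L_j]$ contains $O(\log n)$ centers, so each vertex lies in $O(\log^2n)$ balls. The value $F_{vc}$ is twice the weight of the neighbors of $v$ with label $c$, minus the total weight with label $c$, both counted outside $V_i$. Thus the atoms, penalties, balls, and batches need $O(1)$ sorts and prefix sums on $\tilde O(m)$ items. In Step 1, we may first split the clusters into connected components and dissolve those with more than $2\Delta+1$ vertices, which does not increase the cost. The rest of that step takes constant time per cluster.
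\end{proof}

\section{A Parallel Algorithm for the Relaxation}\label{sec:solver}

In Sections~\ref{sec:solver}--\ref{sec:sdp}, the maximum degree is at most a constant $\Delta$, and $\gamma>0$ is a new small constant. Hidden constants may depend on both.

We output each component that is a clique as a cluster, and assume that there are none left. Every vertex then lies in an open triangle, so it is within two hops of an endpoint of a disagreement of the optimum. Consequently,
\begin{equation}\label{eq:optlarge}
n\le2(\Delta^2+1)\,\OPT ,
\end{equation}
and we can afford an additive error of $\gamma n$.

Given weights $z_S\ge0$ on vertex sets, let $y_{uv}$ and $y_{uvw}$ be the total weight of the sets containing the indicated vertices. The \emph{distance} of a pair is $x_{uv}=1-y_{uv}$. Put $\ell_e=x_e$ on $E^+$ and $\ell_e=1-x_e$ on $E^-$, and let $\obj(z)=\sum_e\ell_e$. Let $\cS$ be the family of connected sets with at most $2\Delta+1$ vertices. We minimize $\obj(z)$ over $z\in[0,1]^{\cS}$ and positive semidefinite matrices $X$ indexed by $E^+$, subject to
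\begin{align}
&\textstyle\sum_{S\ni u}z_S=1 &&\text{for all }u\in V,\tag{C1}\\
&\textstyle\sum_{e\subseteq U}\ell_e\ge\OPT(U)&&\text{for all $U$ within two hops of one vertex},\tag{C2}\\
&X_{uv,uv}=1,\quad X_{uv,uw}=1-2(y_{uv}+y_{uw}-2y_{uvw})&&\text{for all }uv,uw\in E^+,\ v\ne w.\tag{C3}
\end{align}
Weights satisfying (C1) form a \emph{fractional cover}; these are the solutions of the cluster LP \cite{CCL24}. The constraints (C3) are a form of the sign SDP of \cite{AK26}. An optimal clustering gives a feasible solution $(z^*,X^*)$ of value $\OPT$. Here $X^*=\sigma\sigma^{\mathsf T}$, where $\sigma_e=-1$ if $e$ is cut and $\sigma_e=1$ otherwise.

\begin{lemma}\label{lem:solver}
Let $Q$ be a sufficiently large constant integer. In polylogarithmic depth and $\tilde O(n)$ work, we can compute a set $V'\subseteq V$, a fractional cover $z$ of $V'$, and unit vectors $\mathbf v_e$ for the edges of $G[V']$, such that:
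\begin{enumerate}[label=(\alph*),nosep]
\item all weights are multiples of $1/Q$, and each set in the support is contained in a member of $\cS$;
\item with $X_{e,f}=\langle\mathbf v_e,\mathbf v_f\rangle$, each constraint (C2) or (C3) within $V'$ holds up to an additive $\gamma$;
\item $\E[\obj(z)+\Delta|V\setminus V'|]\le\OPT+\gamma n$, where $\obj(z)$ refers to $G[V']$.
\end{enumerate}
If (b) and the vectors are not required, $O(1)$ LOCAL rounds suffice.
\end{lemma}
\begin{proof}
For a small constant $\eta$, let $F(z,X)$ be $\obj(z)$ plus $1/\eta$ times the sum of the amounts by which the constraints are violated. This function is convex. Each vertex lies in $O(1)$ members of $\cS$, and each variable occurs in $O(1)$ constraints. So $F$ has locally computable subgradients $(g,M)$ with entries $O(1)$. The symmetric matrix $M$ is supported on a fixed pattern with $O(1)$ entries per row, and thus $\|M\|=O(1)$.

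We run $T$ iterations, starting from $z_1=0$. In iteration $t$, let
\[
Y_t=\exp\Big(-\beta\sum_{i<t}M_i\Big),\qquad
\hat Y_t=\tfrac1kY_t^{1/2}\Pi_t\Pi_t^{\mathsf T}Y_t^{1/2},\qquad
X_t=m\hat Y_t/\Tr\hat Y_t ,
\]
where $\Pi_t$ is a fresh $m\times k$ standard Gaussian matrix and $\beta=\Theta(\sqrt{\log m/T})$. Let $(g_t,M_t)$ be a subgradient at $(z_t,X_t)$. Obtain $z_{t+1}$ by clipping $z_t-g_t/\sqrt T$ to $[0,1]^{\cS}$. With $X_t^\circ=mY_t/\Tr Y_t$, convexity gives
\[
F(z_t,X_t)-\OPT\le\langle g_t,z_t-z^*\rangle+\langle M_t,X_t^\circ-X^*\rangle+\langle M_t,X_t-X_t^\circ\rangle .
\]
By the regret bounds for gradient descent \cite{Zin03} and matrix multiplicative weights \cite{AroK16}, the first two terms average to $O(n/\sqrt T)$ and $O(n\sqrt{\log m/T})$.

For the third term, a variance computation gives $\E|(\hat Y_t-Y_t)_{ef}|\le((Y_t)_{ee}+(Y_t)_{ff})/\sqrt k$. So the expected $\ell_1$-distance on the pattern between $X_t^\circ$ and $m\hat Y_t/\Tr Y_t$ is $O(n/\sqrt k)$. The latter matrix equals $X_t\cdot\Tr\hat Y_t/\Tr Y_t$. Here $\E|\Tr\hat Y_t/\Tr Y_t-1|\le2/\sqrt k$, and $X_t$ has $\ell_1$-norm $O(n)$ on the pattern because it is positive semidefinite with trace $m$. The third term therefore has expectation $O(n/\sqrt k)$.

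For suitable $T=O(\log n)$ and $k=O(1)$, the average $(\bar z,\bar X)$ of the iterates satisfies $\E F(\bar z,\bar X)\le\OPT+\eta n$. The exponents have norm $O(\log n)$, so $O(\log n)$ Taylor terms compute $Y_t^{1/2}\Pi_t$ to inverse-polynomial relative accuracy. Each term is a sparse matrix product. Concatenating the rescaled rows over all $t$ gives Gram vectors for $\bar X$ of dimension $kT$.

In the rest of the proof, hidden constants depend only on $\Delta$. Since $|\obj|=O(n)$ on $[0,1]^{\cS}$, the expected total violation is $O(\eta n)$. For each constraint violated by more than $\sqrt\eta$, discard the vertices that index it. This discards $O(\sqrt\eta\,n)$ vertices in expectation; let $V'$ be the rest. Replace $\bar z_S$ by $\lfloor Q\bar z_S/(1+\sqrt\eta)\rfloor/Q$, restrict the sets to $V'$, and restore (C1) with singletons. Normalize the vectors. Every relevant quantity within $V'$ changes by $O(\sqrt\eta+1/Q)$, so (a)--(c) hold for small $\eta$ and large $Q$.

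For the last statement, omit $X$, (C2), and (C3). Then $T=O(1)$ suffices, and every iteration is local.
\end{proof}

In the next two sections we round such a solution, and write $V$ for $V'$.

\section{A $4/3$-Approximation Rounding Algorithm}\label{sec:round}

Following \cite{AK26}, let $D(z)=\sum_{e\in E^+}x_e(x_e-\frac12)^2+\sum_{e\in E^-}(1-x_e)$.

\begin{lemma}\label{lem:round1}
Given a fractional cover $z$ as in Lemma~\ref{lem:solver}(a), we can compute in $O(1)$ LOCAL rounds a clustering of expected cost at most $\frac43\obj(z)-10^{-4}D(z)+2\gamma n$. Each round takes constant time per vertex.
\end{lemma}

\subsection{The Pivoting Inequality}

The analysis in \cite{AK26} uses explicit continuously differentiable \emph{budget functions} $b^+,b^-:[0,1]\to[0,2]$. By their definition and \cite[Lemma~3.2]{AK26}, they have $6$-Lipschitz derivatives and satisfy
\[
b^+(0)=b^-(1)=0,\qquad \tfrac34<(b^+)'<3,\qquad -3<(b^-)'<0 .
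\]
Let $z$ be a fractional cover of a vertex set $W$. Write $b_e$ and $b'_e$ for the value and the derivative at $x_e$ of the function that matches the sign of $e$. Let $\Phi=\sum_{e\subseteq W}b_e$. The \emph{surplus} of $C\subseteq W$ is the budget that removing $C$ releases, minus the cost that it incurs:
\[
\Psi(C)=\sum_{e\subseteq W:\,e\cap C\ne\emptyset}b_e-e(C,W\setminus C)-\Big|E^-\cap\binom C2\Big| .
\]
Put $\score_u(S)=\sum_{v\in S\setminus\{u\}}b'_{uv}$. Call $z$ \emph{stationary} if $\score_u(A)\ge\score_u(B)$ whenever $u\in A\setminus B$, the set $A$ is in the support, and $B$ is in the support or empty. Finally, let $\near(w)$ consist of $w$ and all $v\in W$ with $wv\in E^+$ or $x_{wv}<1$.

\begin{theorem}[Azizeddin and Kipouridis \cite{AK26}]\label{thm:AK}
The following hold for every instance, with no bound on its degree, and every fractional cover $z$.
\begin{enumerate}[label=(\alph*),nosep]
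\item Give each set $S$ a Poisson clock of rate $z_S$. Until time $\frac23\ln\frac{16}7$, whenever a clock rings, output the unclustered vertices of its set as a cluster. The expectation of the cost incurred, plus $\Phi$ of the cover restricted to the remaining vertices, is at most $\frac43\obj(z)-10^{-4}D(z)$.
\item If $z$ is a stationary cover of $W$, then $\sum_{w\in W}\max\{\Psi(C):w\in C\subseteq\near(w)\}\ge0$.
\end{enumerate}
\end{theorem}

Part (a) is Lemma~4.2 of \cite{AK26}. Part (b) is a special case of their analysis of one pivot iteration (Sections~2.1 and~4 there). They apply improving node moves of total gain $R$, and then show that the expected surpluses of their random pivot clusters sum, over all pivots, to at least $-|W|R$. A stationary cover has no improving moves, so $R=0$. Their cluster contains the pivot $w$, and it takes each negative neighbor at distance $1$ with a fixed probability. The same inequality on two isolated vertices shows that this probability is zero. Hence their cluster lies in $\near(w)$, which gives (b).

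\subsection{The Parallel Rounding Algorithm}

We store the cover as a multiset of \emph{tiles} of weight $1/Q$, so each vertex lies in exactly $Q$ tiles. Let $c_-=\min_x|(b^-)'(x)|>0$ and $\kappa=\lceil\Delta+1+3\Delta/c_-\rceil$, and assume $Q\ge24\kappa$.

First run the process of Theorem~\ref{thm:AK}(a). This is local, since each vertex joins the first of its tiles to ring. Let $W$ be the set of unclustered vertices. From now on we restrict tiles to $W$, and split a tile into its components whenever it becomes disconnected. Splitting only increases distances of negative pairs, so it does not increase $\Phi$.

A vertex $w\in W$ is \emph{active} if it can perform one of two operations.
\begin{itemize}
\item \textbf{Move.} There are a tile $A\ni w$ and a set $B\not\ni w$, either a tile or empty, with $\score_w(B)>\score_w(A)+\frac12$. Choose such a $B$ of largest score, and move $w$ from $A$ to $B$.
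\item \textbf{Remove.} Some nonempty $C\subseteq\near(w)$ has $\Psi(C)\ge-\gamma$. Output $C$ and delete it from $W$.
\end{itemize}
In a move, $\score_w(B)\ge\score_w(\emptyset)=0$, and so $|B|\le\Delta+3\Delta/c_-$. Tiles therefore always have at most $\kappa$ vertices. A move changes at most $2\kappa$ distances, each by $1/Q$. It decreases $\Phi$ by at least $1/(2Q)-6\kappa/Q^2\ge1/(4Q)$.

In each round, the active vertices draw random ranks. A vertex performs an operation if it has the least rank among the active vertices within $10\kappa$ hops. Such operations do not interact. After a constant number of rounds, all remaining vertices become singletons.

\subsection{Number of Rounds}

\begin{lemma}\label{lem:active}
At the start of every round, $\Omega(|W|)$ vertices are active.
\end{lemma}
\begin{proof}
We build an auxiliary instance $W^*$. Replace each $u\in W$ by $t=24\kappa+3$ \emph{copies}. If $u$ is active, add another $t'=8\kappa t$ vertices, its \emph{anchors}. The copies and anchors of $u$ are its \emph{descendants}. They are pairwise positive and lie in exactly the tiles of $u$. This defines a fractional cover of $W^*$ that inherits its distances from $W$.

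For $u\ne v$, a copy of $u$ and a copy of $v$ have the sign of $uv$. If $x_{uv}=1$, all other pairs between their descendants are negative. If $x_{uv}<1$, choose $j=j_{uv}\in\{0,\dots,t'\}$ with
\[
\big|j\,(b^+)'(x_{uv})+(t'-j)\,(b^-)'(x_{uv})\big|\le3 .
\]
This is possible because the expression passes from negative to positive in steps smaller than $6$. If $u$ is active, make each descendant of $v$ positive to exactly $j$ anchors of $u$, and do the same with $u$ and $v$ exchanged. When both are active, use a $j$-regular bipartite graph between the two sets of anchors.

We claim that the new cover is stationary. Let $v^*$ be a descendant of $v$. Let $A\ni v$ be a tile, and let $B\not\ni v$ be a tile or empty. The difference between the scores of $v^*$ for the corresponding sets in $W^*$ has three parts.
\begin{itemize}[nosep]
\item The other descendants of $v$ contribute at least $\frac34(t-1)$, and a further $\frac34t'=6\kappa t$ if $v$ is active.
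\item Copies of other vertices contribute $t(\score_v(A)-\score_v(B))$. This is at least $-t/2$ if $v$ is inactive, and at least $-6\kappa t$ in any case.
\item The anchors of each $u\in(A\triangle B)\setminus\{v\}$ contribute at least $-3$. If $x_{uv}<1$, this follows from the choice of $j$. If $x_{uv}=1$, then $u\in B\setminus A$ and the contribution is positive.
\end{itemize}
The total is at least $\frac34(t-1)-\frac t2-6\kappa=0$, which proves the claim.

Apply Theorem~\ref{thm:AK}(b) to $W^*$, and write $\Psi^*$ for its surplus. Let $w$ be more than $2\kappa$ hops from every active vertex. Let $w^*$ be a copy of $w$, and let $w^*\in C^*\subseteq\near(w^*)$. No anchor affects $\Psi^*(C^*)$. Form a random set $C\subseteq\near(w)$ by taking each $u$ independently, with probability equal to the fraction of its copies in $C^*$. Pairs of copies of one vertex have budget zero, so $\Psi^*(C^*)\le t^2\,\E\Psi(C)$. The set $C$ is nonempty with probability at least $1/t$, and then $\Psi(C)<-\gamma$ because $w$ is inactive. As $\Psi(\emptyset)=0$, we get $\Psi^*(C^*)\le-\gamma$.

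Let $a$ be the number of active vertices. We have shown that all but $O(a)$ terms of the sum in Theorem~\ref{thm:AK}(b) are at most $-\gamma$. Every term is $O(1)$, and the sum is nonnegative. Hence $a=\Omega(|W|)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round1}]
Each vertex is in at most $\Delta+Q\kappa$ pairs of nonzero budget, so $\Phi+|W|=O(|W|)$. Each operation decreases $\Phi+|W|$ by at least $1/(4Q)$, and each active vertex operates with probability $\Omega(1)$. By Lemma~\ref{lem:active}, $\E[\Phi+|W|]$ falls by a constant factor in every round. After $O(1)$ rounds, $\E|W|\le\gamma n/\Delta$, so the final singletons cost at most $\gamma n$ in expectation.

The cost incurred so far plus $\Phi$ grows by at most $\gamma$ in a removal, and does not grow otherwise. There are at most $n$ removals. Theorem~\ref{thm:AK}(a) now gives the bound.
\end{proof}

\section{Rounding Nearly Half-Integral Solutions}\label{sec:sdp}

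Let $\theta=2\cdot10^{-5}$, and assume $\gamma\le\theta$. As in \cite{AK26}, we divide the pairs into types. A positive pair is \emph{short} if $x_e\le\theta$ and \emph{middle} if $|x_e-\frac12|\le\theta$. A negative pair is \emph{far} if $x_e\ge1-\theta$. All other pairs are \emph{bad}. We regard $uu$ as short. Each bad pair contributes at least $(\frac12-\theta)\theta^2$ to $D(z)$, so the number $\bad(z)$ of bad pairs satisfies
\begin{equation}\label{eq:bad}
D(z)\ge1.9\cdot10^{-10}\,\bad(z).
\end{equation}

\begin{lemma}\label{lem:round2}
Given the output of Lemma~\ref{lem:solver}, we can compute in polylogarithmic depth and $\tilde O(n)$ work a clustering of expected cost at most $1.251\obj(z)+4180\bad(z)+22\Delta\gamma n$.
\end{lemma}

Call a pair \emph{heavy} if it is middle or bad. Let $W$ be the set of unclustered vertices, initially $V$. A nonempty set $U\subseteq W$ that lies within two hops of one vertex is \emph{detachable} if
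\[
\#\{\text{short or middle pairs between $U$ and $W\setminus U$}\}\le\tfrac18\,\#\{\text{heavy pairs inside }U\}.
\]
The algorithm has two phases.
\begin{enumerate}
\item While more than $\gamma n$ vertices lie in detachable sets, take a maximal family of disjoint detachable sets. Cluster each of them optimally and remove it from $W$.
\item Draw a standard Gaussian vector $\mathbf g$. For pairs in $W$, put $\sigma_e=1$ if $e$ is short, $\sigma_e=\operatorname{sign}\langle\mathbf g,\mathbf v_e\rangle$ if $e$ is middle, and $\sigma_e=-1$ otherwise. Run \pivot{} on $W$ with the signs $\sigma$.
\end{enumerate}

\subsection{Wide Triangles}

Fix $u$, and sample a set $S\ni u$ with probability $z_S$. Let $\delta_u(v,w)=y_{uv}+y_{uw}-2y_{uvw}$ be the probability that $S$ contains exactly one of $v$ and $w$. Then $\rho_u=\min\{\delta_u,1-\delta_u\}$ is a pseudometric. We use the following facts.
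\begin{enumerate}[label=(F\arabic*)]
\item If a triangle has a short side and no bad side, its other two sides have the same type. This follows from the triangle inequality for $x$.
\item Let $uv$ and $uw$ be middle. If $vw$ is short, then $\delta_u(v,w)\le2x_{vw}\le2\theta$. If $vw$ is far, then $y_{uvw}\le\theta$, and so $\delta_u(v,w)\ge1-4\theta$.
\item In a triangle with three middle sides, the values of $\delta$ at any two vertices differ by at most $2\theta$. Indeed, $\delta_u(v,w)-\delta_v(u,w)=y_{uw}-y_{vw}$.
\end{enumerate}
A triangle with three middle sides is \emph{wide} if $\rho>20\theta$ at each of its vertices. The next lemma is a quantitative form of two observations of \cite{AK26}.

\begin{lemma}\label{lem:closure}
Let $T$ be a wide triangle. Suppose that $T\cup\{p\}$ has no bad pair, and that $p$ is not far from all of $T$.
\begin{enumerate}[label=(\alph*),nosep]
\item Among any two vertices of $T$, one forms a middle pair with $p$.
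\item If $t$ is far from all of $T$, then $pt$ is far or bad.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $T=\{a,b,c\}$. For (a), suppose that neither $pb$ nor $pc$ is middle. By (F1) both are far. Then $pa$ is not far, and it is not short by (F1). By (F2), $\rho_a(b,c)\le\rho_a(b,p)+\rho_a(p,c)\le8\theta$, a contradiction.

For (b), suppose that $pt$ is short or middle, and that $pa$ is not far. By (F1), $pt$ is not short and $p$ has no short pair to $T$. So $pt$ and $pa$ are middle. If $pb$ is far, then $\rho_a(b,p)\le4\theta$. If $pb$ is middle, then $\rho_p(a,b)\le\rho_p(a,t)+\rho_p(t,b)\le8\theta$, and (F3) gives $\rho_a(b,p)\le10\theta$. The same holds for $c$. Thus $\rho_a(b,c)\le20\theta$, a contradiction.
\end{proof}

From now on $W$ is the set left after the first phase. Let $\bad_W$ and $m_W$ count its bad and middle pairs.

\begin{lemma}\label{lem:wide}
We can mark at most $198\bad_W+\Delta\gamma n$ pairs so that every wide triangle in $W$ has a marked side.
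\end{lemma}
\begin{proof}
Mark the positive edges at the vertices that still lie in detachable sets. There are at most $\Delta\gamma n$ of them. Let $\beta(v)$ count the bad pairs at $v$ within $W$. Assign each wide triangle that has no marked side to its vertex of largest $\beta$. It suffices to show that if $T$ is assigned to $a$, then $99\beta(a)$ pairs hit all wide triangles containing $a$.

Let $B$ be the set of vertices of $W$ with a bad pair to $T$, so $|B|\le3\beta(a)$. Let $U$ be the set of vertices of $W\setminus B$ that are not far from all of $T$. It contains $T$ and lies within two hops of $a$. By Lemma~\ref{lem:closure}(b), every short or middle pair from $U$ to $W\setminus U$ ends in $B$. Since $U$ is not detachable, it contains at most $8|U||B|$ heavy pairs.

Take a maximal family of disjoint pairs $u_1v_1,\dots,u_kv_k$ in $W\setminus B$ such that each $T_i=\{a,u_i,v_i\}$ is wide. All these vertices lie in $U$. We claim that for every $p\in U$ and every $i$, one of $pu_i$ and $pv_i$ is heavy.

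Suppose that neither is bad, and choose $c\in T$ that is not far from $p$. The set $T_i\cup\{c,p\}$ has no bad pair, and $c$ is not far from $a$. Lemma~\ref{lem:closure}(b), applied to $T_i$ and the pair $cp$, shows that $p$ is not far from all of $T_i$. The claim follows from Lemma~\ref{lem:closure}(a).

So $U$ contains at least $k|U|/2$ heavy pairs, and therefore $k\le16|B|$. Mark the pairs from $a$ to $B$ and to all $u_i,v_i$. These are at most $33|B|\le99\beta(a)$ pairs. By maximality, they hit every wide triangle containing $a$.
\end{proof}

\subsection{Covering the Open Triangles}

Call a pair of $W$ \emph{spoiled} if it is bad or marked, and let $F_0$ be the set of spoiled pairs. Then $|F_0|\le199\bad_W+\Delta\gamma n$. Let $M(u)=\{v\in W:uv\text{ is middle}\}$. A \emph{corner} $(u;v,w)$ consists of $u\in W$ and $v,w\in M(u)$, possibly equal, such that none of $uv,uw,vw$ is spoiled. Put $\tau(v,w)=-1$ if $vw$ is far, and $\tau(v,w)=1$ otherwise. The corner is \emph{consistent} if $\sigma_{uv}\sigma_{uw}=\tau(v,w)$.

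For a random set $S\ni u$, let $\chi_v=1$ if $v\in S$ and $\chi_v=-1$ otherwise. Every corner satisfies
\begin{equation}\label{eq:corner}
\Pr_{S\ni u}[\chi_v\chi_w\ne\tau(v,w)]\le22\theta .
\end{equation}
If $vw$ is short or far, this is (F2). If $vw$ is middle, the triangle is not wide, so $\rho_u(v,w)\le22\theta$ by (F3). Suppose that $\delta_u(v,w)\ge1-22\theta$. By (F3) and (C3), the unit vectors of the three sides would have pairwise inner products below $-\frac12$, which is impossible. This proves \eqref{eq:corner}.

By \eqref{eq:corner} and (C3), $\tau(v,w)\langle\mathbf v_{uv},\mathbf v_{uw}\rangle\ge1-45\theta$. A corner is therefore inconsistent with probability at most $\arccos(1-45\theta)/\pi\le\mu$, where $\mu=0.0136$.

\begin{lemma}\label{lem:hit}
There is a random set $F$ of pairs that contains a side of every open triangle of $(W,\sigma)$ and satisfies $\E|F|\le7|F_0|+3\mu m_W$.
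\end{lemma}
\begin{proof}
Order $W$ uniformly at random, independently of $\mathbf g$. Let $Z(u)$ be the set of vertices of $W$ that are not far from $u$, including $u$. Let $r(u)$ be the first vertex of $Z(u)$. The set $F$ contains $F_0$ and the following pairs:
\begin{enumerate}[label=(\roman*),nosep]
\item each $uv$ with $v\in M(u)$ such that $ur(u)$ or $vr(u)$ is spoiled;
\item each $uv$ such that $ur(u)$ is middle and $(u;v,r(u))$ is an inconsistent corner, or $ur(u)$ is short and $(v;u,r(u))$ is an inconsistent corner;
\item each $vw$ such that, for some $u$ with $ur(u)$ short, $(r(u);v,w)$ is an inconsistent corner.
\end{enumerate}

\emph{Covering.} Consider an open triangle of $\sigma$ with no spoiled side. We first show that it has an inconsistent corner. If it has a short side, its other sides have the same type by (F1) and have different signs. They are thus middle and form an inconsistent corner. Otherwise its two $\sigma$-positive sides are middle. They form an inconsistent corner if the third side is far. If the third side is middle, it forms an inconsistent corner with either of them.

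So let $(u;v,w)$ be inconsistent, let $r=r(u)$, and suppose $uv,uw\notin F$. By (i), none of $ur,vr,wr$ is spoiled. If $ur$ is middle, then (ii) gives $\sigma_{uv}\sigma_{uw}=\tau(v,r)\tau(w,r)$. This equals $\tau(v,w)$ by \eqref{eq:corner}, since $66\theta<1$, and we have a contradiction. Hence $ur$ is short. By (F1), $rv$ and $rw$ are middle. By (ii), $\sigma_{rv}=\sigma_{uv}$ and $\sigma_{rw}=\sigma_{uw}$. Thus $(r;v,w)$ is an inconsistent corner, and $vw\in F$ by (iii).

\emph{Size.} Since $|M(u)|\le|Z(u)|$, the first alternative in (i) adds at most $2|F_0|$ pairs in expectation. The second adds at most
\[
\sum_{(v,r):\,vr\in F_0}\ \sum_{u\in M(v)}\frac1{|Z(u)|}.
\]
The inner sum is the expected number of $u\in M(v)$ with $r(u)=u$. Such vertices are pairwise far. If there were three of them, the sets containing $v$ would have weight at least $3(\frac12-\theta)-3\theta>1$. So the inner sum is at most $2$, and the whole sum is at most $4|F_0|$.

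Rule (ii) tests at most one corner for each ordered middle pair, so it adds at most $2\mu m_W$ pairs in expectation. In (iii), if $r=r(u)$ and $ur$ is short, then $M(r)\subseteq Z(u)$, so $r$ precedes all of $M(r)$. This has probability $1/(|M(r)|+1)$. Rule (iii) therefore adds at most $\sum_r\mu|M(r)|/2=\mu m_W$ pairs in expectation.
\end{proof}

\subsection{Approximation Ratio, Work, and Span}

\begin{proof}[Proof of Lemma~\ref{lem:round2}]
Let $U$ be a set removed in the first phase. By (C2), the pairs inside $U$ cost at most $\sum_{e\subseteq U}\ell_e+\gamma$. The pairs from $U$ to the remaining vertices cost at most one eighth of the number of heavy pairs inside $U$, plus the number of bad pairs from $U$ to those vertices.

In the second phase, $\sigma$ differs from the input on at most $\bad_W+m_W/2$ pairs in expectation. By Lemma~\ref{lem:hit}, \pivot{} disagrees with $\sigma$ on at most $3\,\E|F|$ pairs in expectation. The expected cost within $W$ is thus at most
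\[
(\tfrac12+9\mu)m_W+4180\bad_W+21\Delta\gamma n .
\]
A middle edge has $\ell_e\ge\frac12-\theta$, and $9\mu+\theta\le\frac18$. So in either phase a middle edge is charged at most $\ell_e+\frac18\le1.251\,\ell_e$. Summing over both phases gives the stated cost.

Each candidate set $U$ has constant size and meets $O(1)$ other candidates. An iteration of the first phase is therefore a maximal independent set computation in a graph of bounded degree, which takes polylogarithmic depth and nearly linear work \cite{BFS12}. Each iteration removes $\Omega(\gamma n)$ vertices, so there are $O(1)$ iterations. The second phase is a single run of \pivot{}. The marks and the set $F$ are used only in the analysis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta$ be given by Lemma~\ref{lem:reduction} for $\eps=10^{-19}$. On a graph of maximum degree $\Delta$, apply Lemma~\ref{lem:solver} and make the discarded vertices singletons. Run both roundings and keep the cheaper result. Its cost is at most the weighted average of the two costs, with weight $\omega=4\cdot10^{-18}$ on the second. By \eqref{eq:bad},
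\[
4180\,\omega\bad(z)\le(1-\omega)\,10^{-4}D(z).
\]
Moreover, $\omega(\frac43-1.251)>3\cdot10^{-19}$. Lemmas~\ref{lem:solver}, \ref{lem:round1}, and~\ref{lem:round2} thus bound the expected cost by
\[
\big(\tfrac43-3\cdot10^{-19}\big)\OPT+(4+22\Delta)\gamma n .
\]
By \eqref{eq:optlarge}, a small enough constant $\gamma$ gives the ratio $\frac43-2\cdot10^{-19}$. Lemma~\ref{lem:reduction} transfers this to all graphs with ratio $\frac43-10^{-19}$, polylogarithmic depth, and $\tilde O(m)$ work.
\end{proof}

\section{A Lower Bound in the LOCAL Model}\label{sec:lower}

Line graphs give the $4/3$ integrality gap of the cluster LP \cite{CCL24}. We combine them with the usual indistinguishability argument on graphs of high girth \cite{Lin92}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For arbitrarily large fixed $d$, there are infinitely many $d$-regular graphs $H$ on $\nu$ vertices with girth $\Omega(\log\nu)$ whose nontrivial eigenvalues have absolute value at most $2\sqrt d$ \cite{LPS88}. Let $G_0$ be the line graph of two disjoint copies of $H$. Let $G_1$ be the line graph of the bipartite double cover of $H$. Both have $n=\nu d$ vertices. Clustering the edges of the cover by their left endpoints shows that the optimum of $G_1$ is at most $\nu d^2/2$.

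The \emph{local cost} of a clustering counts only the disagreements on pairs at most two hops apart. Assign identifiers by a random permutation. Suppose that the number of rounds is at most a small constant times the girth. Then all pairs at a given hop count, one or two, have identically distributed joint views in $G_0$ and $G_1$. So the expected local costs on the two graphs are equal. It remains to show that every clustering of the line graph of $H$ has local cost at least $\nu d^2(\frac13-O(d^{-1/2}))$. The ratio on $G_1$ is then at least $\frac43-O(d^{-1/2})$.

For an edge $e$ of $H$, let $a_e$ and $a'_e$ count the other edges of its cluster at its two endpoints. Negative pairs contribute at least $\sum_ea_ea'_e$ to the local cost. If $a_e,a'_e\ge1$, then $e$ lies in $a_e+a'_e\le a_ea'_e+1$ uncut positive pairs. If exactly one of the two counts is nonzero, orient $e$ toward that endpoint. Let $dp_i$ be the resulting in-degree of vertex $i$, and let $A=\frac1\nu\sum_ip_i^2$. Every other uncut positive pair consists of two edges with the same head. The local cost is therefore at least
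\[
\nu\binom d2-\frac{\nu d^2}2A-\frac{\nu d}2 .
\]
Let $\phi(t)$ be the fraction of vertices with $p_i\le t$, so that $A=\int_0^12t(1-\phi(t))\,dt$. By the expander mixing lemma,
\[
2A\le\frac2{\nu d}\sum_{ij\in E(H)}\max\{p_i,p_j\}\le\int_0^1\big(1-\phi(t)^2\big)\,dt+\frac2{\sqrt d}.
\]
Subtract the formula for $A$ and use $1-\phi^2-2t(1-\phi)\le(1-t)^2$. This gives $A\le\frac13+2/\sqrt d$, as required.
\end{proof}

\appendix
\section{Implementation in the MPC and LOCAL Models}

\begin{proof}[Proof of Corollary~\ref{cor:mpc}]
Running the algorithm of Theorem~\ref{thm:main} on one processor gives the sequential bound. In sublinear-memory MPC, sorting and prefix sums take $O(1)$ rounds and linear total memory, and a PRAM step can be simulated in $O(1)$ rounds \cite{GSZ11}. This gives the MPC bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
On graphs of bounded degree, combine the last statement of Lemma~\ref{lem:solver} with Lemma~\ref{lem:round1} and \eqref{eq:optlarge}. This gives the ratio $4/3+\eps/2$ in $O(1)$ LOCAL rounds. Each vertex sends $O(1)$ words per round, so the algorithm also takes $O(1)$ MPC rounds. We use it as $\mathcal A$ in Lemma~\ref{lem:reduction}, and compute $\cP$ by the algorithm of \cite{BCMT22}.

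In MPC, the rest of the reduction consists of $O(1)$ sorts, prefix sums, and steps on neighborhoods of constant size. In LOCAL, each step of the reduction depends on a neighborhood of constant radius. Indeed, the clusters of $\cP$ have radius at most one, and $\Ball(c)$ lies within two hops of $c$. Each vertex simulates its own private clique. The only shared random choice is the offset used to group the levels.
\end{proof}

\end{document}
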